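\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\title{Matroids are Almost Equitable in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the ground set of a matroid is a disjoint union of $k$ bases, and that $N$ weight functions with values in $[0,1]$ are given. We prove that the bases can be chosen so that each of them receives a $(1\pm\eps)/k$ fraction of every weight function, up to an additive error of $O(\eps^{-1}\log^4(N/\eps))$. The error depends neither on the rank nor on $k$, and the theorem extends to weights that are positive semidefinite matrices. This establishes the many-set equitability conjecture of Akrami, Liu, Raj, and V\'egh up to a factor $1\pm\eps$, even for overlapping sets.

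As a consequence, $n$ agents with arbitrary additive valuations have, under any matroid constraint that can be satisfied at all, a complete allocation that is $(1-\eps)$-envy-free up to $O(\eps^{-1}\log^4(n/\eps))$ goods. The exact form of the conjecture and the existence of EF1 allocations remain open.
\end{abstract}

\section{Introduction}

Let $\M=(E,\I)$ be a matroid whose ground set is the disjoint union of $k$ bases. We call any such decomposition $E=B_1\cup\dots\cup B_k$ a \emph{basis partition}. Given a weight function $w:E\to[0,1]$, the fair \emph{share} of a basis is $w(E)/k$. We ask how closely a single basis partition can match the shares of many weight functions at once.

Akrami, Liu, Raj, and V\'egh \cite{ALRV} proved the conjecture of Fekete and Szab\'o \cite{FS} that any one set can be split with error less than one. They also obtained the optimal bound for two disjoint sets. B\'erczi, Liu, Reis, and Tarnawski \cite{BLRT} extended the one-set theorem to one arbitrary weight function. As noted in \cite{ALRV}, the method does not appear to give any bound for three sets, and the general case is posed there as a conjecture.

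\begin{conjecture}[{\cite[Conjecture 1.5]{ALRV}}]\label{conj}
For every $N$ there is a number $f(N)$ such that, for any matroid as above and any disjoint sets $S_1,\dots,S_N\subseteq E$, some basis partition has $\big||B_i\cap S_j|-|S_j|/k\big|\le f(N)$ for all $i$ and $j$.
\end{conjecture}

Our main result proves this up to a factor $1\pm\eps$. The sets may overlap or be replaced by weight functions, and the dependence on their number is polylogarithmic.

\begin{theorem}\label{thm:main}
Let $\M=(E,\I)$ be a matroid whose ground set is the disjoint union of $k$ bases. Let $w_1,\dots,w_N:E\to[0,1]$ and $0<\eps\le1$. Then there is a basis partition $B_1,\dots,B_k$ such that
\[
\left|w_j(B_i)-\frac{w_j(E)}{k}\right|\le \eps\,\frac{w_j(E)}{k}+O\!\left(\frac{\log^4(4N/\eps)}{\eps}\right)\qquad\forall i\in[k],\ j\in[N].
\]
Moreover, such a partition can be found in expected polynomial time.\footnote{Logarithms are natural and all implied constants are absolute. Running times count independence queries and operations on real numbers, including uniform sampling and evaluating functions of symmetric matrices.}
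\end{theorem}

This is the diagonal case of a statement about matrix-valued weights. We write $\|\cdot\|$ for the operator norm, $\preceq$ for the semidefinite order, and $A(X)=\sum_{e\in X}A_e$.

\begin{theorem}\label{thm:matrix}
Let $\M=(E,\I)$ be a matroid whose ground set is the disjoint union of $k$ bases. For each $e\in E$, let $A_e$ be a positive semidefinite $N\times N$ matrix with $\|A_e\|\le1$, and let $\bar A=A(E)/k$.
\begin{enumerate}[label=(\roman*)]
\item If $U\ge1$ and $\|\bar A\|\le U$, then some basis partition satisfies
\[
\|A(B_i)-\bar A\|=O\big(\sqrt U\log^2(4NU)+\log^4(4NU)\big)\qquad\forall i\in[k].
\]
\item For every $0<\eps\le 1$, some basis partition satisfies
\[
(1-\eps)\bar A-aI\preceq A(B_i)\preceq(1+\eps)\bar A+aI\qquad\forall i\in[k],
\]
where $a=O(\eps^{-1}\log^4(4N/\eps))$.
\end{enumerate}
Both partitions can be found in expected polynomial time.
\end{theorem}

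Thus, up to logarithmic factors, a partition into bases of an arbitrary matroid can be as well balanced as an unconstrained random partition. The term $\sqrt U$ is necessary already for overlapping sets in a uniform matroid with $k=2$, since set systems obtained from Hadamard matrices of order $m$ have discrepancy $\Omega(\sqrt m)$ \cite{AS}. For disjoint sets, part (i) falls short of Conjecture~\ref{conj}: the error still grows roughly like the square root of the largest share.

We now describe the exchange theorem behind these results. As in \cite{ALRV}, a set $X\subseteq B_1\cup B_2$ is \emph{exchangeable} for two disjoint bases $B_1,B_2$ if $B_1\Delta X$ and $B_2\Delta X$ are bases. The exchangeable sets found in \cite{ALRV} change the intersection with one prescribed set by exactly one, but they may be arbitrarily large and can disturb all other sets. The next theorem finds one whose benefit is at least quadratic in its size.

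\begin{theorem}\label{thm:exchange}
There is a constant $C_1$ with the following property. Let $B_1,B_2$ be disjoint bases of a matroid of rank $r$, and let $V=B_1\cup B_2$. Let $u:V\to\R$ and $d,\ell:V\to[0,1]$, and let $K\ge3$ and $1\le L\le K$. Assume that $\ell(V)\le K$, and that $|u(e)|\le d(e)$ and $\ell(e)\le Kd(e)$ for all $e\in V$. If
\begin{equation}\label{eq:gap}
u(B_2)-u(B_1)\ge 1+C_1\frac{d(V)}{L}\log^3K,
\end{equation}
then there is an exchangeable set $X$ with $\ell(X)\le L$ whose \emph{gain} $g(X):=u(X\cap B_2)-u(X\cap B_1)$ satisfies
\[
g(X)\ge\frac1L\Big(\sum_{e\in X}\sqrt{\ell(e)d(e)}\Big)^2\qquad\text{and}\qquad g(X)\ge\frac1{4r^2}.
\]
Moreover, $X$ can be found in expected polynomial time.
\end{theorem}

For example, take $d=\ell\equiv1$. If the weights of the two bases differ by a large enough multiple of $(r/L)\log^3(2r)$, then an exchange of $|X|\le L$ elements moves weight at least $|X|^2/L$ to the lighter basis. General functions $d$ and $\ell$ are needed to make the final bounds independent of the rank.

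\subsection{Applications in Fair Division}

In a matroid constrained fair division instance, $E$ is a set of goods and each of $n$ agents has an additive valuation $v_i:2^E\to\R_{\ge0}$. A \emph{feasible allocation} is a partition of all the goods into $n$ bases $A_1,\dots,A_n$, where agent $i$ receives $A_i$. Partitions into independent sets reduce to this case by adding goods of value zero \cite{DFS}.

\begin{definition}
An allocation is \emph{$\alpha$-envy-free up to $c$ goods ($\alpha$-EF$c$)} if for all agents $i,j$ there is a set $G\subseteq A_j$ with $|G|\le c$ and $v_i(A_i)\ge\alpha\, v_i(A_j\setminus G)$.
\end{definition}

The case $\alpha=c=1$ is EF1. Whether a feasible EF1 allocation always exists is a central open question in constrained fair division. We show that $\alpha$ can be made arbitrarily close to one, with $c$ independent of the number of goods.

\begin{theorem}\label{thm:ef}
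Suppose that $E$ is the disjoint union of $n$ bases of $\M$ and that the $n$ agents have arbitrary additive valuations. For every $0<\eps\le1$, there is a basis partition such that every assignment of its bases to the agents is $(1-\eps)$-EF$c$, where $c=O(\eps^{-1}\log^4(4n/\eps))$. It can be found in expected polynomial time.
\end{theorem}

Since the assignment is arbitrary, it can be drawn uniformly at random, as in \cite{MT}. Every agent then receives every good with probability $1/n$, whatever valuations are reported.

\begin{corollary}
In the setting of Theorem~\ref{thm:ef}, there is a randomized mechanism that is truthful and envy-free in expectation, and that always returns a feasible $(1-\eps)$-EF$c$ allocation.
\end{corollary}

\subsection{Related literature}

\subsubsection{Matroid optimization}

\paragraph{Equitability and exchange sequences.}
The closest earlier results are those of \cite{ALRV} and \cite{BLRT} quoted above. Their bounds are tight, and sharper than ours in the cases they cover. Oki and Schwarcz \cite{OS} obtained the one-weight theorem for matroids representable in characteristic zero. For strongly base orderable matroids, Conjecture~\ref{conj} follows from a theorem of Davies and McDiarmid \cite{DM}. Equitability is a consequence of the exchange conjectures of Gabow and White, although these are not known to give bounds for many sets \cite{ALRV}. White's conjecture on symmetric exchanges has recently been disproved by Larson \cite{Larson}.

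\paragraph{Dependent rounding.}
A \emph{single} basis can be sampled with Chernoff-type concentration, by the swap rounding of Chekuri, Vondr\'ak, and Zenklusen \cite{CVZ10}. Harvey and Olver \cite{HO} proved the matrix analogue. A basis partition, in contrast, is a common basis of two matroids, and common bases admit no such rounding in general: a long even cycle has only two perfect matchings. The rounding scheme for matroid intersection in \cite{CVZ11} therefore gives up an $\eps$ fraction of the elements. In our results every element is used and every part is a basis. Without the matroid constraint, partitions of rank-one matrices as in Theorem~\ref{thm:matrix} are the subject of the theorem of Marcus, Spielman, and Srivastava \cite{MSS}, whose upper bound has no logarithmic factors.

\subsubsection{Fair division}

Biswas and Barman \cite{BB} showed that feasible EF1 allocations exist for partition matroids. Dror, Feldman, and Segal-Halevi \cite{DFS} treated base orderable matroids with few agents, and Cookson and Shah \cite{CS} obtained further cases for laminar and related matroids. For arbitrary matroids, EF1 is known for identical additive valuations \cite{BLRT}, and hence for two agents. For arbitrary additive valuations, maximizing Nash welfare gives $\frac12$-EF1 \cite{CES,WCN}. Our passage from discrepancy to envy follows Manurangsi and Suksompong \cite{MS}.

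\subsection{Overview of techniques}

Suppose that $B_2$ has $h$ more elements of a set $S$ than $B_1$. Consider the part of the exchange graph formed by $B_2\cap S$ and $B_1\setminus S$. An elementary rank argument, close in spirit to the one in \cite{ALRV}, shows that at least $h$ vertices must be deleted to make this graph acyclic. By a theorem of Seymour \cite{Seymour}, it therefore has a short cycle with respect to any length function of small total mass.

To prove Theorem~\ref{thm:exchange}, we apply this to the level sets $S=\{u>\alpha\}$, and give each element a length inversely proportional to $|u(e)-\alpha|$. The Cauchy--Schwarz inequality shows that a short cycle has quadratic gain. The total length, integrated over $\alpha$, costs only a logarithmic factor.

For Theorem~\ref{thm:matrix} we use the hyperbolic cosine potential of Spencer \cite{Spencer}, in its matrix form \cite{AW,Zouzias}. We let $u$ be the gradient of the potential and let $d$ bound its curvature. The quadratic gain then outweighs the second-order term. This gives a bound with factors of $\log k$, which we remove by rebalancing $16N$ bases at a time.

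\section{Preliminaries}

We write $r$ for the rank of $\M$, which we assume is positive, and $\cl(X)$ for the closure of $X$. The \emph{exchange graph} $D(B_1,B_2)$ of two disjoint bases is the directed bipartite graph on $B_1\cup B_2$ that has an edge from $x\in B_i$ to $y\in B_{3-i}$ whenever $B_i-x+y$ is a basis. All cycles are directed. We use the following standard properties.

\begin{fact}[{\cite[Observation 2.3 and Lemma 3.1]{ALRV}}]\label{fact:graph}
In $D(B_1,B_2)$,
\begin{enumerate}[label=(\roman*)]
\item every vertex lies in the closure of the set of its in-neighbours;
\item the vertex set of a chordless cycle is exchangeable.
\end{enumerate}
\end{fact}

The vertex set of any cycle contains that of a chordless one, since a chord yields a cycle on fewer vertices.

Seymour \cite{Seymour} proved that if every fractional packing of cycles in a digraph with unit vertex capacities has value at most $t$, then $O(t\log t\log\log t)$ vertices meet all cycles. By weak linear programming duality, this implies the following.

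\begin{theorem}[Seymour]\label{thm:seymour}
There is a constant $C_0$ with the following property. Let $D$ be a digraph with nonnegative vertex lengths of total $t$, in which every cycle has length at least $1$. Then some set of at most $C_0\,t\log^2(t+2)$ vertices meets every cycle.
\end{theorem}

All matrices are real and symmetric. We need the following facts; see, e.g., \cite{Bhatia}.

\begin{fact}\label{fact:matrix}
\begin{enumerate}[label=(\roman*)]
\item If $x\preceq y$ and $H\succeq0$, then $\tr(Hx)\le\tr(Hy)$.
\item The function $x\mapsto\tr\cosh x$ is convex, with gradient $\sinh x$.
\item (Golden--Thompson) $\tr e^{x+y}\le\tr(e^xe^y)$.
\end{enumerate}
\end{fact}

We have $e^t\le1+t+\frac34t^2$ for $|t|\le1$. Applying (iii) and (i) to $e^{x+z}$ and $e^{-x-z}$ therefore gives
\begin{equation}\label{eq:taylor}
\tr\cosh(x+z)\le\tr\cosh x+\tr(z\sinh x)+\tfrac34\tr(z^2\cosh x)\qquad\text{whenever }\|z\|\le1.
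\end{equation}

\section{Proof of the Exchange Theorem}

\subsection{Imbalance and cycles}

\begin{lemma}\label{lem:fvs}
Let $B_1,B_2$ be disjoint bases and $S\subseteq E$. Put $P=B_2\cap S$ and $Q=B_1\setminus S$. If a set $F$ meets every cycle of $D(B_1,B_2)$ that lies in $P\cup Q$, then
\[
|F|\ge|B_2\cap S|-|B_1\cap S|.
\]
\end{lemma}

\begin{proof}
Let $W=F\cup(B_1\cap S)\cup(B_2\setminus S)$. The vertices outside $W$ form the set $(P\cup Q)\setminus F$, which induces an acyclic graph. Order them topologically. Each in-neighbour of such a vertex either belongs to $W$ or comes earlier in the order. By Fact~\ref{fact:graph}(i) and induction, all these vertices lie in $\cl(W)$. Hence $W$ spans $B_2$, and
\[
|F|+|B_1\cap S|+|B_2\setminus S|\ge|W|\ge r=|B_2\cap S|+|B_2\setminus S|.\qedhere
\]
\end{proof}

\subsection{Finding an exchangeable set of large gain}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
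We take $C_1=2+32C_0$. Throughout, $\alpha$ ranges over $(-1,1)$ with the finitely many values of $u$ removed. Let
\[
S_\alpha=\{e\in V\mid u(e)>\alpha\},\qquad P_\alpha=B_2\cap S_\alpha,\qquad Q_\alpha=B_1\setminus S_\alpha,
\]
and let $h(\alpha)=|B_2\cap S_\alpha|-|B_1\cap S_\alpha|$. Since $|u(e)|\le1$ and $|B_1|=|B_2|$,
\begin{equation}\label{eq:layers}
\int_{-1}^1h(\alpha)\,\mathrm d\alpha=u(B_2)-u(B_1).
\end{equation}

We set aside the elements that are very close to the threshold. Define
\[
Z_\alpha=\{e\in V\mid |u(e)-\alpha|<d(e)/L\},\qquad V_\alpha=(P_\alpha\cup Q_\alpha)\setminus Z_\alpha .
\]
We use two length functions on $V_\alpha$. The first is
\[
y_\alpha(e)=\frac{\ell(e)d(e)}{L\,|u(e)-\alpha|}\le\ell(e).
\]
The second, $y'_\alpha$, is whichever of the three functions
\[
\frac2L\chi_{P_\alpha},\qquad\frac2L\chi_{Q_\alpha},\qquad\frac1L\ell
\]
has the smallest sum over $V_\alpha$; here $\chi$ denotes an indicator function. Let $Y(\alpha)=y_\alpha(V_\alpha)+y'_\alpha(V_\alpha)$, and note that $Y(\alpha)\le2\ell(V)\le2K$. Call $\alpha$ \emph{good} if some cycle of $D(B_1,B_2)$ inside $V_\alpha$ has $(y_\alpha+y'_\alpha)$-length less than $1$.

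\begin{claim}\label{claim:integrals}
We have $\displaystyle\int_{-1}^1|Z_\alpha|\,\mathrm d\alpha\le\frac{2d(V)}L$ and $\displaystyle\int_{-1}^1Y(\alpha)\,\mathrm d\alpha\le\frac{8d(V)}L\log K$.
\end{claim}

\begin{proof}
An element $e$ lies in $Z_\alpha$ only for $\alpha$ in an interval of length $2d(e)/L$. This gives the first bound.

Elements with $\ell(e)=0$ do not contribute to $y_\alpha$. If $\ell(e)>0$, then $d(e)\ge\ell(e)/K>0$, and $e\in V_\alpha$ implies $d(e)/L\le|u(e)-\alpha|\le2$. The contribution of $e$ to $\int y_\alpha(V_\alpha)\,\mathrm d\alpha$ is thus at most
\[
\frac{2\ell(e)d(e)}L\log\frac{2L}{d(e)}\le\frac{2d(e)}L\cdot\ell(e)\log\frac{2K^2}{\ell(e)}\le\frac{6d(e)}L\log K.
\]
The last step uses $t\log(1/t)\le0.4$ on $(0,1]$ and $\log 2+0.4\le\log K$.

For $y'_\alpha$, we use the bound $2|P_\alpha|/L$ when $\alpha>0$ and the bound $2|Q_\alpha|/L$ when $\alpha<0$. This yields
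\[
\int_{-1}^1y'_\alpha(V_\alpha)\,\mathrm d\alpha\le\frac2L\left(\int_0^1|P_\alpha|\,\mathrm d\alpha+\int_{-1}^0|Q_\alpha|\,\mathrm d\alpha\right)\le\frac2L\sum_{e\in V}|u(e)|\le\frac{2d(V)}L .
\]
Adding the two estimates proves the second bound.
\end{proof}

\begin{claim}\label{claim:good}
The good values of $\alpha$ have measure at least $1/r$.
\end{claim}

\begin{proof}
Suppose that $\alpha$ is not good. By Theorem~\ref{thm:seymour} and $2K+2\le K^2$, at most $4C_0Y(\alpha)\log^2K$ vertices suffice to meet all cycles inside $V_\alpha$. Together with $Z_\alpha$, they meet all cycles inside $P_\alpha\cup Q_\alpha$. Lemma~\ref{lem:fvs} gives
\[
h(\alpha)\le|Z_\alpha|+4C_0Y(\alpha)\log^2K.
\]
By Claim~\ref{claim:integrals}, the integral of $h$ over the values that are not good is at most $C_1d(V)\log^3K/L$. By \eqref{eq:gap} and \eqref{eq:layers}, its integral over the good values is at least $1$. The claim follows because $h\le r$.
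\end{proof}

The values of $\alpha$ within distance $1/(8r^2)$ of some $u(e)$ have measure at most $1/(2r)$. Hence, on a set of measure at least $1/(2r)$, the value $\alpha$ is good and $|u(e)-\alpha|\ge1/(8r^2)$ for all $e\in V$. Fix such an $\alpha$. There is a chordless cycle whose vertex set $X\subseteq V_\alpha$ satisfies $y_\alpha(X)+y'_\alpha(X)<1$. By Fact~\ref{fact:graph}(ii), $X$ is exchangeable.

The cycle alternates between $P_\alpha$ and $Q_\alpha$, so $|X\cap P_\alpha|=|X\cap Q_\alpha|=|X|/2$. For each of the three choices of $y'_\alpha$, it follows that $\ell(X)\le L\,y'_\alpha(X)<L$. It also follows that
\[
g(X)=\sum_{e\in X\cap P_\alpha}(u(e)-\alpha)+\sum_{e\in X\cap Q_\alpha}(\alpha-u(e))=\sum_{e\in X}|u(e)-\alpha|\ge\frac1{4r^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\sum_{e\in X}\sqrt{\ell(e)d(e)}\Big)^2\le\sum_{e\in X}|u(e)-\alpha|\cdot\sum_{e\in X}\frac{\ell(e)d(e)}{|u(e)-\alpha|}=g(X)\cdot L\,y_\alpha(X)\le L\,g(X).
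\]

To find $X$, draw $\alpha$ uniformly from $(-1,1)$, compute a shortest cycle inside $V_\alpha$ with respect to $y_\alpha+y'_\alpha$, and shortcut its chords. Each trial succeeds with probability at least $1/(4r)$.
\end{proof}

\section{Equitability for Many Weights}

We first prove Theorem~\ref{thm:matrix}(i) with $k$ appearing inside the logarithms.

\begin{lemma}\label{lem:logk}
There is a constant $C_2$ such that, in the setting of Theorem~\ref{thm:matrix}(i) and with $\Lambda=\log(4kNU)$, one can find in expected polynomial time a basis partition with
\[
\|A(B_i)-\bar A\|\le10C_2\big(\sqrt U\Lambda^2+\Lambda^4\big)\qquad\forall i\in[k].
\]
\end{lemma}

\begin{proof}
Since $\|\bar A\|\le r$, we may assume $U\le r$. Choose $C_2\ge90$ so large that $C_2\ge180C_1(4+\log C_2)^3$, and set
\[
L=C_2\big(\sqrt U\Lambda+\Lambda^3\big),\qquad K=C_2(4kNU)^4 .
\]
Then $1\le L\le K$. As $\Lambda\ge1$, we also have $\log K\le(4+\log C_2)\Lambda$, and so
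\begin{equation}\label{eq:const}
180C_1\log^3K\le C_2\Lambda^3 .
\end{equation}

For a basis partition $B_1,\dots,B_k$, define
\[
x_i=\frac{A(B_i)-\bar A}L,\qquad\Phi_i=\tr\cosh x_i,\qquad\Phi=\sum_{i\in[k]}\Phi_i,\qquad\lambda=\max_{i\in[k]}\|x_i\|.
\]
If $\lambda\le10\Lambda$, the partition is as required. Assume that $\lambda>10\Lambda$. We find an exchange between two bases that decreases $\Phi$.

\paragraph{Choosing the two bases.}
Since $\sum_ix_i=0$ and $\lambda>0$, we have $k\ge2$. Renumber the bases so that $\Phi_2$ is the largest of the $\Phi_i$. Then $\Phi_2\ge e^\lambda/2$. The eigenvalues of $x_2$ of absolute value at most $\lambda/2$ contribute at most $Ne^{\lambda/2}\le e^\lambda/4\le\Phi_2/2$ to $\Phi_2$. Every other eigenvalue $t$ has $|t|>\lambda/2\ge5$, and hence $t\sinh t\ge\frac25\lambda\cosh t$. Therefore
\[
\tr(x_2\sinh x_2)\ge\lambda\Phi_2/5>0.
\]
Because $\sum_ix_i=0$, some other index, say $1$, has $\tr(x_1\sinh x_2)\le0$. By Fact~\ref{fact:matrix}(ii), $\tr((x_2-x_1)\sinh x_1)\le\Phi_2-\Phi_1\le\Phi_2$. Combining these three inequalities gives
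\begin{equation}\label{eq:monotone}
\tr\big((x_2-x_1)(\sinh x_2-\sinh x_1)\big)\ge(\lambda/5-1)\Phi_2\ge\lambda\Phi_2/10.
\end{equation}

\paragraph{Applying the exchange theorem.}
Let
\[
H=\frac{\cosh x_1+\cosh x_2}{3\Phi_2}+\frac I{3N},
\]
so that $H\succeq0$ and $\tr H\le1$. For $e\in V=B_1\cup B_2$, put
\[
u(e)=\frac{\tr\big(A_e(\sinh x_2-\sinh x_1)\big)}{3\Phi_2},\qquad d(e)=\tr(HA_e),\qquad\ell(e)=\|A_e\|.
\]
We verify the assumptions of Theorem~\ref{thm:exchange}. From $\pm\sinh x_i\preceq\cosh x_i$ we get $|u(e)|\le d(e)$. Also, $\ell(e)/(3N)\le d(e)\le\ell(e)\le1$ and $\ell(V)\le\tr A(E)\le kNU\le K$.

It remains to check \eqref{eq:gap}. By \eqref{eq:monotone}, $u(B_2)-u(B_1)\ge L\lambda/30$. On the other hand, $d(V)\le\|A(B_1)\|+\|A(B_2)\|\le2U+2L\lambda$. Using \eqref{eq:const}, we obtain
\[
1+C_1\frac{d(V)}L\log^3K\le1+\frac{C_2\Lambda^3U}{90L}+\frac{C_2\Lambda^3\lambda}{90}\le\frac{L\lambda}{30}.
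\]
Indeed, each of the three terms in the middle is at most $L\lambda/90$, because $L\ge C_2\Lambda^3\ge90$ and $L^2\lambda\ge C_2U\Lambda^3$. Let $X$ be the exchangeable set provided by Theorem~\ref{thm:exchange}.

\paragraph{The change in the potential.}
Let $z=(A(X\cap B_2)-A(X\cap B_1))/L$. Exchanging $X$ replaces $x_1$ by $x_1+z$ and $x_2$ by $x_2-z$, and $\|z\|\le\ell(X)/L\le1$. By \eqref{eq:taylor}, the new potential $\Phi'$ satisfies
\[
\Phi'-\Phi\le3\Phi_2\left(-\frac{g(X)}L+\frac34\tr(Hz^2)\right).
\]
The quantity $\sqrt{\tr(Hy^2)}$ is the Frobenius norm of $yH^{1/2}$, so it obeys the triangle inequality as a function of $y$. Further, $A_e^2\preceq\ell(e)A_e$ implies $\tr(HA_e^2)\le\ell(e)d(e)$. Consequently,
\[
\tr(Hz^2)\le\frac1{L^2}\Big(\sum_{e\in X}\sqrt{\ell(e)d(e)}\Big)^2\le\frac{g(X)}L .
\]
We conclude that
\[
\Phi'\le\Phi-\frac{3\Phi_2\,g(X)}{4L}\le\left(1-\frac3{16kLr^2}\right)\Phi .
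\]

Every basis partition has $1\le\Phi\le kNe^r$. Start from any basis partition, which can be computed by matroid union, and repeat the step above. After polynomially many steps we must have $\lambda\le10\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
(i) Let $\Lambda=\log(4NU)$ and $R_1=\sqrt U\Lambda^2+\Lambda^4$. Let $\rho(W)$ denote the bound of Lemma~\ref{lem:logk} for $16N$ bases, with $W$ in place of $U$:
\[
\rho(W)=10C_2\big(\sqrt W\log^2(64N^2W)+\log^4(64N^2W)\big).
\]
If $k\le16N$, the lemma gives error at most $\rho(U)=O(R_1)$. Assume from now on that $k>16N$.

There is a constant $t_0$ such that
\begin{equation}\label{eq:rho}
\rho(U+R)\le R/4\qquad\text{for all }R\ge t_0R_1 .
\end{equation}
To see this, write $R=tR_1$ with $t\ge3$. Then $U+R\le te^{5\Lambda}$, so $\log(64N^2(U+R))\le9\Lambda\log t$. Moreover,
\[
\sqrt{U+R}\,\Lambda^2+\Lambda^4\le R_1+\sqrt{RR_1}\le2R/\sqrt t.
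\]
Thus $\rho(U+R)=O(R\log^4t/\sqrt t)$, which proves \eqref{eq:rho}.

For a basis partition, write $Z_i=A(B_i)-\bar A$. Suppose that $\|Z_i\|\le R$ for all $i$, where $R\ge t_0R_1$. We show how to achieve $\|Z_i\|\le R/2$ for all $i$. Every partition satisfies $\|Z_i\|\le r$, so repeated halving then proves (i).

Take an index $i$ with $\|Z_i\|>R/2$. Starting from $J=\{i\}$, we grow a set of $16N$ indices. Let $Z(J)=\sum_{j\in J}Z_j$. The matrices $Z_j$ with $j\notin J$ sum to $-Z(J)$, so one of them has $\tr(Z_jZ(J))\le0$. Add its index to $J$. This increases $\tr(Z(J)^2)$ by at most $\tr(Z_j^2)\le NR^2$. When $|J|=16N$, we therefore have
\[
\left\|\frac{Z(J)}{|J|}\right\|\le\frac{\sqrt{|J|NR^2}}{|J|}=\frac R4 .
\]

Now apply Lemma~\ref{lem:logk} to the restriction of $\M$ to $\bigcup_{j\in J}B_j$. The average weight of these bases is $\bar A+Z(J)/|J|$, which has norm at most $U+R$. By \eqref{eq:rho}, the weight of each new basis is within $R/4$ of this average, and hence within $R/2$ of $\bar A$. The number of indices with $\|Z_i\|>R/2$ has decreased, so at most $k$ repetitions suffice.

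(ii) Let $\Gamma=\log(4N/\eps)$ and $U=C\Gamma^4/\eps^2$, where $C\ge1$ is a large constant. Put $T=(I+\bar A/U)^{-1/2}$. The matrices $TA_eT$ are positive semidefinite of norm at most $1$, and $\|T\bar AT\|\le U$. Since $\log(4NU)\le(6+\log C)\Gamma$, part (i) gives a basis partition with
\[
\|T(A(B_i)-\bar A)T\|=O\big(\sqrt C\,(6+\log C)^4\,\Gamma^4/\eps\big)\qquad\forall i\in[k].
\]
For large $C$, this is at most $C\Gamma^4/\eps=\eps U$. Multiplying by $T^{-1}$ on both sides yields
\[
\pm(A(B_i)-\bar A)\preceq\eps U\,T^{-2}=\eps\bar A+\frac{C\Gamma^4}\eps I .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:matrix}(ii) with $A_e=\operatorname{diag}(w_1(e),\dots,w_N(e))$.
\end{proof}

For graphic matroids, non-diagonal weights give a decomposition in which all trees are spectrally thin. For a single tree, see \cite{HO}. We write $\mathcal L_F$ for the Laplacian of an edge set $F$.

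\begin{corollary}
Let $G$ be a graph on $N\ge2$ vertices whose edge set $E$ is the disjoint union of $k$ spanning trees, and suppose that every edge has effective resistance at most $\gamma$. Then $E$ can be partitioned into spanning trees $T_1,\dots,T_k$ with $\mathcal L_{T_i}\preceq O(\gamma\log^4N)\,\mathcal L_E$ for all $i$.
\end{corollary}

\begin{proof}
Let $P$ be the square root of the pseudoinverse of $\mathcal L_E$, and let $A_e=P\mathcal L_{\{e\}}P/\gamma$. Then $\|A_e\|\le1$ and $\|\bar A\|=1/(k\gamma)$. The effective resistances of the $k(N-1)$ edges sum to $N-1$, so $k\gamma\ge1$. Apply Theorem~\ref{thm:matrix}(i) with $U=1$.
\end{proof}

\section{Applications in Fair Division}

The error in Theorem~\ref{thm:main} is measured against the largest weight in the whole ground set, whereas EF$c$ only allows removing goods from the envied bundle. As in \cite{MS}, we bridge this gap by using two weight functions per agent.

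\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Let $\delta=\eps/2$. Let $a=O(\eps^{-1}\log^4(4n/\eps))$ be the additive error in Theorem~\ref{thm:main} for $2n$ weight functions and relative error $\delta$. Put $q=\lceil6a\rceil$ and $c=2q$. If $r\le q$, every bundle has at most $c$ goods, and any basis partition works. Assume that $r>q$.

For each agent $i$, let $H_i$ consist of her $nq$ most valuable goods, and let $t_i$ be the smallest value of a good in $H_i$. Let $w_i$ be the indicator function of $H_i$. Define $w'_i(g)=v_i(g)/t_i$ if $g\notin H_i$ and $t_i>0$, and $w'_i(g)=0$ otherwise. Both functions take values in $[0,1]$, and $v_i(X\setminus H_i)=t_iw'_i(X)$ for every $X\subseteq E$.

Apply Theorem~\ref{thm:main} to these $2n$ functions with relative error $\delta$. Every basis $B$ of the resulting partition satisfies
\[
2a\le(1-\delta)q-a\le|B\cap H_i|\le(1+\delta)q+a\le c .
\]
Write $\mu_i=w'_i(E)/n$. For any two bases $B,B'$ of the partition,
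\begin{align*}
v_i(B)&\ge t_i\big(|B\cap H_i|+w'_i(B)\big)\ge t_i\big((1-\delta)\mu_i+a\big),\\
v_i(B'\setminus H_i)&=t_iw'_i(B')\le t_i\big((1+\delta)\mu_i+a\big).
\end{align*}
Since $(1-\delta)/(1+\delta)\ge1-\eps$, it follows that
\begin{equation}\label{eq:envy}
v_i(B)\ge(1-\eps)\,v_i(B'\setminus H_i).
\end{equation}
The removed set $B'\cap H_i$ has at most $c$ goods. As \eqref{eq:envy} holds for every agent and every pair of bases, every assignment is $(1-\eps)$-EF$c$.
\end{proof}

\begin{remark}
The proof does not need the number of bundles to equal the number of agents. For $k$ bundles, let $H_i$ consist of the $kq$ most valuable goods. The same value of $c$ then works when $n$ agents form $k$ groups and each group receives one basis. The guarantee also covers chores: if $v_i$ is a cost function and agent $i$ holds $B'$, then \eqref{eq:envy} compares her cost, after removing at most $c$ of her own chores, with that of any other bundle.
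\end{remark}

\end{document}
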